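\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\MM{{\bf M}}
\newcommand\supp{\operatorname{supp}}
\begin{document}
\title{Riesz Bases of Mexican Needlets\\ on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\MM$ be a smooth compact connected Riemannian manifold of dimension $n$ without boundary, with Laplace--Beltrami operator $\Delta$. For an integer $p\ge1$, let $\mathcal K_t$ be the kernel of $(t^2\Delta)^pe^{-t^2\Delta}$. Geller and Mayeli proved that these kernels, the Mexican needlets, form a frame when they are sampled densely enough. We prove that all redundancy can be removed: for suitable points $x_i$ and scales $t_i$, the functions $t_i^{n/2}\mathcal K_{t_i}(x_i,\cdot)$ are a Riesz basis of the $L^2$ functions with integral zero. This is deduced from a sharp theorem on heat kernels: the Sobolev space $H^s(\MM)$ has a Riesz basis of normalized heat kernels if and only if $s>0$. It also follows that, in every dimension, $L^2(\RR^n)$ has a Riesz basis of translates and dilates of the Mexican hat.

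\medskip\noindent{\footnotesize Keywords and phrases: \emph{Frames, Riesz Bases, Wavelets, Mexican Needlets, Heat Kernel, Manifolds, Sphere.}\\
AMS Classification: 42C40, 42C15, 46B15, 58J35, 41A05.}
\end{abstract}

\noindent{\bf Table of Contents}
\begin{itemize}
\item\textit{Section 1: Introduction}
\item\textit{Section 2: Riesz Bases}
\item\textit{Section 3: Mexican Needlets and Mexican Hats}
\end{itemize}

\section{Introduction}

Fix an integer $p\ge 1$ and put $f(u)=u^pe^{-u}$. Let $\MM$ be a smooth compact connected Riemannian manifold of dimension $n$ without boundary, with volume $\mu$, distance $d$ and Laplace--Beltrami operator $\Delta\ge0$. If $\mathcal K_t$ is the kernel of $f(t^2\Delta)$, the functions
\[
\phi_{x,t}=t^{n/2}\,\mathcal K_t(x,\cdot),\qquad x\in\MM,\ t>0,
\]
are the \emph{Mexican needlets} of order $p$. They belong to the space $L^2_0$ of square integrable functions with integral zero. Calder\'on's formula and the spectral theorem give
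\begin{equation}\label{cald}
\int_0^\infty\!\!\int_\MM|\langle F,\phi_{x,t}\rangle|^2\,d\mu(x)\frac{dt}{t^{n+1}}=c_f\|F\|_2^2,\qquad F\in L^2_0 .
\end{equation}

Geller and Mayeli \cite{GM} discretized (\ref{cald}). They took $t=a^j$, let $x$ run through a net of mesh $ba^j$, and obtained nearly tight frames for $a$ close to $1$ and $b$ small. The attraction of these frames is that every element is one explicit kernel, with Gaussian decay in space and in frequency. Their cost is oversampling, of order $b^{-n}/\log a$. We ask whether oversampling is needed at all.

Recall that a sequence $(e_i)$ in a Hilbert space is a \emph{Riesz basis} if $(c_i)\mapsto\sum c_ie_i$ is an isomorphism from $\ell^2$ onto that space. It is then a frame from which no element can be deleted.

\begin{theorem}\label{needlets}
For every $\MM$ and every $p\ge1$ there are $x_i\in\MM$ and $t_i>0$ such that $(\phi_{x_i,t_i})$ is a Riesz basis of $L^2_0$.
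\end{theorem}

So the samples $\langle F,\phi_{x_i,t_i}\rangle$ of the wavelet transform determine $F$ stably, and they can be prescribed to be any sequence in $\ell^2$. Vanishing moments and the particular value of $p$ play no part in the proof, which takes place one step earlier, with the heat kernel itself. Put
\[
g_{x,t}=(4\pi t^2)^{n/2}e^{-t^2\Delta}\delta_x .
\]
For small $t$ this function is close to $\exp(-d(x,\cdot)^2/4t^2)$.

\begin{theorem}\label{heat}
Let $s\in\RR$. If $s>0$, there are $x_i\in\MM$ and $0<t_i\le1$ such that $(t_i^{\,s-n/2}g_{x_i,t_i})$ is a Riesz basis of $H^s(\MM)$. If $s\le0$, no sequence of multiples of heat kernels is a Riesz basis of $H^s(\MM)$.
\end{theorem}

A limiting argument gives the Euclidean statement. Define $\psi$ by $\hat\psi(\xi)=|\xi|^{2p}e^{-|\xi|^2}$. For $p=1$ this is the usual Mexican hat.

\begin{corollary}\label{hat}
For all $n,p\ge1$, the space $L^2(\RR^n)$ has a Riesz basis of the form $\big(t_i^{-n/2}\psi((\cdot-x_i)/t_i)\big)$.
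\end{corollary}

Let us place these results among earlier ones. The needlets of Narcowich, Petrushev and Ward \cite{NPW}, and their extension to homogeneous manifolds \cite{GP}, are tight but redundant. The same kind of oversampling underlies the recent nearly tight systems of \cite{WZ}. Orthonormal wavelet bases exist on very general spaces \cite{AH}, but their elements are not kernels of functions of $\Delta$. The closest work we know is that of Petrushev \cite{P} and of Kyriazis and Petrushev \cite{KP}. They perturb a wavelet basis of $\RR^n$ into a basis whose elements are \emph{linear combinations} of a fixed, large number of Gaussians; see also \cite{HR}. The individual Gaussians used there are far more numerous than the basis elements. In the results above each basis element is a single kernel. We know of no previous result of this kind for Mexican needlets, even on $S^2$.

For several comparable families the answer is negative. By Seip's density theorems \cite{S}, the analytic (Cauchy) wavelets never form a Riesz basis of the Hardy space. Coherent systems with a well localized window on a homogeneous group never form one either \cite{GRRV}. Nor do the kernels of the sharp low-pass filter on $\RR^n$, $n\ge2$, by a recent theorem of Ortega-Cerd\`a \cite{OC}.

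Here is the plan of the proof. A wide Gaussian is almost a sum of narrow ones, so full nets at all scales cannot be independent. We use instead the idea behind hierarchical bases \cite{Y} and multilevel interpolation \cite{FI}. At each scale we add exactly as many Gaussians as interpolation nodes, and we make them invisible to the older nodes. This gives independence. Completeness requires the interpolation error at scale $r$ to decay faster than $r^s$, and there are two obstacles.

First, interpolation by Gaussians is badly conditioned. In Section 2.1 we choose the nodes as Fekete points for a weight, which confines the large errors to a prescribed set. After boundedly many steps, they are confined to small neighbourhoods of the nodes.

Second, the error next to an old node cannot be removed by functions which vanish there. Moreover, evaluation at a point is unbounded on $H^s$ if $s\le n/2$. So we do not leave a node in place. In Section 2.2 we replace it by a finite signed measure at a finer scale, and we place new Gaussians exactly where that measure annihilates them. This is the main new ingredient. Repeating the replacement turns each node into a distribution in $H^{-s}$.

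Sections 2.3 and 2.4 assemble these pieces and prove Theorem \ref{heat}. Theorem \ref{needlets} and Corollary \ref{hat} are proved in Section 3.

\section{Riesz Bases}

We first dispose of the case $s\le0$; for $s=0$ compare \cite{PS}. Suppose that nonnegative smooth functions $e_i$ form a Riesz basis of $H^s$. Take functions $u_N$ with values $\pm1$ which tend weakly to $0$ in $L^2$, hence in $H^s$. Write $u_N=\sum c_i^Ne_i$. Then $\mu(\MM)=\int|u_N|\le\sum|c^N_i|\int e_i$. The sequence $(\int e_i)$ is in $\ell^2$, while $c^N$ is bounded in $\ell^2$ and tends to $0$ coordinatewise. So the right side tends to $0$, which is absurd.

From now on $s>0$, $\kappa=\frac12\min(s,1)$, and functions are real valued.

\medskip\noindent{\bf Parameters.} We choose integers $A$, $m$, $K$ and a length $r_0$, in this order. Each integer is large, and $r_0$ is small, in terms of $\MM$, $s$ and the earlier choices. Put
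\[
\alpha=K^{A^2},\qquad \eta=K^{-m}.
\]
The letter $C$ denotes constants depending \emph{only on $n$ and $s$}. The letter $c$ denotes constants which may also depend on $\MM$, $A$ and $m$. We may therefore use freely that
\[
c\log K\le K,\qquad K^{CA}\le\alpha^{\kappa/2},\qquad \alpha^C\le\eta^{-1/10}.
\]
A quantity is \emph{negligible} if it is at most $K^{(C-A)m}$ in size. It remains negligible after multiplication by $K^{Cm}$, and it is at most $\eta^2$. All local constructions take place in normal coordinates on balls of radius at most $\alpha^2r_0$, where distances are distorted as little as we wish.

\medskip\noindent{\bf Notation.} $N_\rho(D)$ is the open $\rho$-neighbourhood of a set $D$. For smooth $v$ and for $F\ge0$ put
\[
|v|_\rho(y)=\max_{0\le l\le m+1}\rho^l|\nabla^lv(y)|,\qquad
[F]_\rho=\Big(\int_\MM\sup_{B(y,\rho)}F^2\,d\mu(y)\Big)^{1/2}.
\]
Both increase with $\rho$, and $[F]_{R\rho}\le cR^{n/2}[F]_\rho$ for $R\ge1$. If the balls $B(x,\rho)$, $x\in X$, have bounded overlap, then
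\begin{equation}\label{samp}
\rho^n\sum_{x\in X}\sup_{B(x,\rho)}F^2\le c[F]_\rho^2 .
\end{equation}
For $\rho\le t\le r_0$, the Landau--Kolmogorov inequality on a ball gives
\begin{equation}\label{LK}
|v|_\rho(y)\le c\sup_{B(y,\rho)}\big(|v|+(\rho/t)^{m+1}|v|_t\big).
\end{equation}

Let $G(y)=e^{-|y|^2/4}$. Fix a smooth cutoff $0\le\vartheta\le1$, supported in the open unit ball of $\RR^n$ and equal to $1$ for $|y|\le\frac12$. A \emph{bump} of centre $z$ and width $t$ is a function which in some normal chart equals
\[
G\Big(\frac{y-z}t\Big)\,\vartheta\Big(\frac{y-z}{Kt}\Big).
\]
We build a basis out of bumps, and pass to heat kernels only at the end.

\subsection{Interpolation on a Patch}

\begin{lemma}\label{patch}
There is an integer $L\ge4$, depending only on $n$, as follows. Let $\rho\le r_0$ and $\rho'=K^{-L}\rho$. Let $0\le\chi\le1$ satisfy $|\chi|_\rho\le c$ and have support of diameter at most $\alpha^2\rho$. Put $U=N_{\rho/8}(\supp\chi)$. Let $\Gamma\subseteq\MM$ and $\eta\le\omega\le1$.

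Then there is a function $E$ with $\omega\le E\le1$, equal to $1$ on $\Gamma$ and to $\omega$ off $N_\rho(\Gamma)$. There are also at most $\alpha^C$ bumps of width $\rho/K^2$, and a set $Z$ of equally many points, all lying in $N_{\rho/16}(\supp\chi)$, such that:
\begin{itemize}
\item[(a)] $Z$ is $K\rho'$-separated. Any function $v$ on $Z$ is matched by a unique combination $Iv$ of the bumps, with coefficients at most $K^{Cm}\max_Z|v|$.
\item[(b)] If $v$ is smooth, then $v-Iv=(1-\chi)v+e$, where $e$ is supported in $U$ and
\[
|e|_{\rho'}\le cE\cdot\Big(\sum_{z\in Z}\frac{|(1-\chi)v|(z)}{E(z)}+(1+\#Z)\,\eta\sup_U|v|_\rho\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Work in a normal chart centred in $\supp\chi$. Put $t=\rho/K^2$, $\sigma^2=m\log K$ and $h=t/\sigma$. Take the bumps $\gamma_z$ of width $t$ with $z\in h\ZZ^n\cap\supp\chi$, and let $V$ be their span.

Apply Plancherel's theorem and keep only the frequencies in $[-\pi/h,\pi/h]^n$. This gives
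\[
\Big\|\sum c_zG((\cdot-z)/t)\Big\|_{L^2(\RR^n)}\ge c^{-1}t^{n/2}e^{-n\pi^2\sigma^2}\|(c_z)\|_{\ell^2}.
\]
The cutoff changes each Gaussian by $O(e^{-K^2/20})$, which does not affect this bound. Hence the $\gamma_z$ are independent, and for $g=\sum c_z\gamma_z$,
\begin{equation}\label{cond}
\sum|c_z|+\sup|g|_t\le K^{Cm}\sup|g|,
\end{equation}
with $C$ depending only on $n$.

Let $E(y)=\max\big(\omega,(1+d(y,\Gamma)/t)^{-m}\big)$, or $E=\omega$ if $\Gamma$ is empty. It changes by at most a factor $2^m$ over a distance $t$. Choose $Z$ in the union of the supports so as to maximize $|\det(\gamma_z(y))_{z,\,y\in Z}|/\prod_{y\in Z}E(y)$. By Cramer's rule the Lagrange functions $\mathcal L_z\in V$, $z\in Z$, satisfy $|\mathcal L_z|\le E/E(z)\le\eta^{-1}$. With (\ref{cond}), this bounds their coefficients, and $|\mathcal L_z|_t$, by $K^{Cm}$. Since $E/E(z)\ge\eta$, (\ref{LK}) gives
\begin{equation}\label{lag}
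|\mathcal L_z|_{K^2\rho'}\le cE/E(z)
\end{equation}
if $L$ is large enough in terms of $n$. In particular the gradient of $\mathcal L_z$ is at most $c/(K^2\rho')$ on $B(z,K^2\rho')$. As $\mathcal L_z$ is $1$ at $z$ and $0$ at the other points of $Z$, (a) follows.

For (b) we use a quasi-interpolant, as in \cite{MS}. Let $w=\chi v$ and $S=\sup_U|v|_\rho$. Let $\Delta_0=-\sum\partial_i^2$ and $\mathcal D=\sum_{2l\le m}(t^2\Delta_0)^l/l!$, so that $\mathcal D$ inverts $e^{-t^2\Delta_0}$ on polynomials of degree at most $m$. Put
\[
g=(4\pi\sigma^2)^{-n/2}\sum_{z\in h\ZZ^n}(\mathcal Dw)(z)\gamma_z\in V .
\]
Fix $y$ and let $P$ be the Taylor polynomial of $w$ at $y$ of degree $m$. Then
\[
|\mathcal D(w-P)(z)|\le cS(t/\rho)^{m+1}(1+|z-y|/t)^{m+1}.
\]
If $w$ is replaced by $P$ in the sum defining $g(y)$, Poisson summation gives $P(y)$, up to an error $cS(\sigma^me^{-4\pi^2\sigma^2}+e^{-K^2/20})$. Thus $|w-g|\le c\eta^2S$. Also $|w-g|_t\le cS$, so $|w-g|_{\rho'}\le c\eta^2S$ by (\ref{LK}). Since $Ig=g$, we have
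\[
e=(w-g)-I\big((1-\chi)v+w-g\big).
\]
Now use (\ref{lag}) and $E\ge\eta$.
\end{proof}

\subsection{Passing a Node to the Next Scale}

The next lemma replaces evaluation at $x$ by a functional $b$ carried by a finer set $Y$. It supplies $\#Y$ bumps, of which all but one are essentially annihilated by $b$. The two exponents to watch are $s-\frac n2-\kappa$ in (a) and $\frac n2-s-1+\kappa$ in (d).

\begin{lemma}\label{node}
Let $x\in\MM$, $r\le r_0$ and $\tau=K^{-2A-6}\alpha^{-1}r$. There are a $K\tau$-separated set $Y\subseteq B(x,K^{-A}r)$ with at most $\alpha^C$ points, a subset $Y^\sharp$ with at most $c$ points, and a functional $b(v)=\sum_{y\in Y}b_yv(y)$. There are also $\#Y$ bumps, of widths between $\tau$ and $r$ and supported in $B(x,r)$, one of which is called the \emph{spare} bump. They have these properties.
\begin{itemize}
\item[(a)] $\sum|b_y|\le\alpha^C$ and $(\sum b_y^2)^{1/2}\le K\alpha^{s-n/2-\kappa}$. Also $b(P)=P(x)$ for all polynomials $P$ of degree less than $m$ in normal coordinates at $x$.
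\item[(b)] $|b(\gamma)|\ge1/c$ for the spare bump, and $b(\gamma)$ is negligible for the others.
\item[(c)] Any function $v$ on $Y$ is matched by a unique combination $Iv$ of the bumps, with coefficients at most $K^{Cm}\max_Y|v|$.
\item[(d)] If $|v|_r\le1$ on $B(x,r)$, then $|v-Iv|_\tau$ is at most $\alpha^C$ on $B(x,r)$, at most $\alpha^C\eta$ on $N_\tau(Y\setminus Y^\sharp)$, and at most
\[
\delta:=\alpha^{n/2-s-1+\kappa}\quad\text{on }N_\tau(Y^\sharp).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Use normal coordinates with $x=0$. We make three constructions, whose units of length are
\[
R_1=K^{-2A-4}\alpha^{-1}r,\qquad R_2=K^{-A-4}r,\qquad R_3=K^{-A}r .
\]
Let $\Theta=\{\beta\in\ZZ_{\ge0}^n:|\beta|\le m\}$ and $J=\#\Theta$. The set $\Theta$ is unisolvent for polynomials of degree at most $m$. We use two standard consequences, for $3m\varepsilon<1$. Matching values on $\varepsilon\Theta$ is the same as matching divided differences of order at most $m$. As $\varepsilon\to0$ these tend to the derivatives at $0$, uniformly on bounded subsets of $C^{m+1}$. Secondly, by Taylor's theorem,
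\begin{equation}\label{flat}
\|v\|_{C^{m+1}(B(0,1))}\le1,\quad v|_{\varepsilon\Theta}=0\quad\Longrightarrow\quad |v|_\varepsilon\le c\varepsilon^{m+1}\ \text{ on }B(0,3m\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 1: spreading a unit mass (unit $R_1$).}
Let $N=\alpha^n$. List the grid $Y_1=\{0,\dots,\alpha-1\}^n$ as $y_1,\dots,y_N$, with consecutive points adjacent. Put
\[
\nu(v)=\sum_i\nu_iv(y_i),\qquad \nu_i=\big(P_0(y_i/\alpha)+(-1)^iW\big)/N .
\]
Here the polynomial $P_0$, of degree less than $m$, is determined by requiring $\nu(P)=P(0)$ whenever $\deg P<m$. The alternating averages $N^{-1}\sum(-1)^iP(y_i/\alpha)$ are $O(1/\alpha)$. So for any fixed $W$, as $K\to\infty$, $P_0$ tends to the polynomial $P_\infty$ with $\int_{[0,1]^n}P_\infty P=P(0)$ for $\deg P<m$. Take $W=2\sup_{[0,1]^n}|P_\infty|$. Then the $\nu_i$ alternate in sign, and $1/(cN)\le|\nu_i|\le c/N$.

For $i<N$ consider the bump given by the Gaussian $N^{-10|y-z|^2}$, with $z$ in the middle fifth of the segment $[y_i,y_{i+1}]$. It is at least $N^{-3.6}$ at $y_i$ and $y_{i+1}$, and at most $N^{-11.6}$ at the other grid points. When $z$ is at either end of the middle fifth, the nearer grid point dominates. So $\nu$ of the bump changes sign as $z$ moves, and we can choose a bump $\gamma_i$ with $\nu(\gamma_i)=0$.

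The vector $(\nu_l\gamma_i(y_l))_l$ has sum zero. After division by its $i$th entry it equals $e_i-e_{i+1}$, up to an $\ell^1$ error $cN^{-7}$. The vectors $e_i-e_{i+1}$ are a basis of the hyperplane of sum zero, and the coefficient map has $\ell^1$ norm at most $N$. So the perturbed vectors are a basis too, with the bound $2N$. Since $\nu(1)=1$, we conclude:
\begin{equation}\label{S1}
\text{on $Y_1$, }\quad v=\nu(v)+\sum_{i<N}c_i\gamma_i\quad\text{with }|c_i|\le\alpha^C\max_{Y_1}|v| .
\end{equation}

\medskip\noindent\emph{Step 2: moving the error to a node of small weight (unit $R_2$).}
Put $\lambda=\alpha^{-n/2}$ and $\Lambda=\log(1/\lambda)$. For the $J$ vectors $\theta\in e_1+\Theta/m$, let
\[
\varphi_\theta(y)=\exp\Big(\Lambda\big(y_1+\theta_1(y_1-|y|^2)+\theta_2y_2+\dots+\theta_ny_n\big)\Big),
\]
where now $y_1,\dots,y_n$ are the coordinates of $y$. This is a Gaussian of width $(4\Lambda\theta_1)^{-1/2}$ and height between $1$ and $\alpha^C$, centred within distance $C$ of $0$. On $B(0,2)$ it is a multiple of a bump. Its main property is that
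\begin{equation}\label{lever}
\varphi_\theta(0)=1=\lambda\,\varphi_\theta(e_1).
\end{equation}
In the variable $\xi=\Lambda y$, these functions tend in $C^\infty_{\rm loc}$ to $\exp((\theta+e_1)\cdot\xi)$ as $K\to\infty$. The jets of order $m$ of these exponentials at $0$ form a basis, by unisolvence.

Hence the $\varphi_\theta$ interpolate uniquely on $Y_2=\Theta/(K\Lambda)$. The coefficients are at most $cK^m\max_{Y_2}|v|$ for arbitrary data $v$. They are at most $c$ if $|v|_{1/\Lambda}\le1$ on $B(0,1/\Lambda)$. Note also that $|\varphi_\theta|_{1/\Lambda}$ is at most $c$ on $B(0,1/\Lambda)$, and at most $c/\lambda$ on $B(e_1,1/\Lambda)$.

\medskip\noindent\emph{Step 3: restoring the moments (unit $R_3$).}
Define $\varepsilon$ by $\varepsilon^{-m}=\alpha^{s-\kappa}$. Then $\varepsilon\ge1/K$, and $\varepsilon\to0$ as $K\to\infty$. Put $Y_3=\varepsilon\Theta$ and
\[
Sv=v-\lambda\,v(\cdot+K^{-4}e_1).
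\]
For a polynomial $q$ of degree at most $m$, write $(q(\partial)G)(-z)=P_q(z)G(z)$. The map $q\mapsto P_q$ is a linear bijection of the polynomials of degree at most $m$. It sends $\partial_1^m$ to a Hermite polynomial $H(z_1)$, which has $m$ simple real zeros. Fix $c_*$ so large that $1-c_*H$ also has $m$ simple real zeros, and put $b_*(v)=v(0)-c_*\partial_1^mv(0)$.

Then $b_*(G(\cdot-z))$ vanishes on $m$ parallel hyperplanes and changes sign across each. A polynomial of degree at most $m$ which vanishes on these hyperplanes is a multiple of $1-c_*H(z_1)$. Therefore the $m$-jets at $0$ of the functions $G(\cdot-z)$, with $z$ on the hyperplanes, span the kernel of $b_*$ in the space of jets. Choose $z^0_1,\dots,z^0_{J-1}$ on the hyperplanes which give a basis of this kernel, and choose $z_J$ off them.

Let $b^0=\sum_{y\in Y_3}b^0_y\delta_y$ be the functional for which $b^0(SP)=b_*(P)$ whenever $\deg P\le m$. Write it in terms of divided differences, and note that $S$ tends to the identity as $K\to\infty$. We see that $\sum|b^0_y|\le c\varepsilon^{-m}$, and that $b^0(Sv)\to b_*(v)$ uniformly on bounded subsets of $C^{m+1}$. By the sign change, there are points $z_i\to z_i^0$ with
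\[
b^0\big(SG(\cdot-z_i)\big)=0,\qquad i<J .
\]
Take the $J$ bumps of width $1$ centred at $z_1,\dots,z_J$; the last is the spare one. Their jets tend to a basis. So for any data on $Y_3$ there is a unique combination $g$ such that $Sg$ matches the data. Its coefficients are at most $cK^m$ times the size of the data. They are at most $c$ if the data are $Sv$ with $\|v\|_{C^{m+1}(B(0,2))}\le1$.

In the latter case put $v_3=v-g$. Then (\ref{flat}) applies to $Sv_3$. Moreover
\[
v_3=\sum_{i=0}^m\lambda^i(Sv_3)(\cdot+iK^{-4}e_1)+\lambda^{m+1}v_3(\cdot+(m+1)K^{-4}e_1),
\]
and $\lambda\le\varepsilon$. Hence
\begin{equation}\label{S3}
|v_3|_\varepsilon\le c\varepsilon^{m+1}\quad\text{on }B(0,2m\varepsilon).
\end{equation}

\medskip\noindent\emph{Step 4: assembly.}
Return to the original unit of length. At each $y\in R_3Y_3$ place a copy of the bumps of Steps 1 and 2, and the \emph{cluster}
\[
y+\big(R_1Y_1\,\cup\,R_2(Y_2\setminus\{0\})\,\cup\,\{R_2e_1\}\big).
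\]
Let $Y$ be the union of the clusters, and let $Y^\sharp$ consist of the points $y^\sharp=y+R_2e_1$. Together with the bumps of Step 3 we have $J(N+J)$ bumps, and there are $J(N+J)$ points. The bumps of Steps 1 and 2 vanish near the other clusters. Those of Step 1 also vanish near the points of their own cluster which are not in $y+R_1Y_1$.

Let $\nu^y$ be the copy of $\nu$ on $y+R_1Y_1$, and put
\[
b(v)=\sum_yb^0_y\big(\nu^y(v)-\lambda v(y^\sharp)\big).
\]
On polynomials of degree less than $m$ this is $b^0(SP)=P(0)$. The $\ell^2$ norm of its coefficients is at most $c\varepsilon^{-m}\alpha^{-n/2}$. This proves (a).

The grid $R_1Y_1$ has diameter at most $cK^{-A}R_2$. So, by Taylor's theorem,
\begin{equation}\label{neg}
\nu^y(v)-v(y)\ \text{ is negligible, if }\ |v|_{R_2/\Lambda}\le K^{Cm}\text{ on }B(y,R_2/\Lambda).
\end{equation}
This applies to the bumps of Steps 2 and 3. With (\ref{lever}) and the choice of the centres in Steps 1 and 3, it gives (b).

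For (c), take data $v$ with $\max|v|\le1$. Subtract the combination $g$ of Step 3 with $Sg(y)=\nu^y(v)-\lambda v(y^\sharp)$ for all $y$. For the remainder $v_3$, each $\nu^y(v_3)-\lambda v_3(y^\sharp)$ is negligible. In each cluster, subtract the combination of Step 2 which equals $\nu^y(v_3)$ at $y$ and matches $v_3$ on $y+R_2(Y_2\setminus\{0\})$. For the new remainder $v_2$, both $v_2(y^\sharp)$ and $\nu^y(v_2)$ are negligible, by (\ref{lever}) and (\ref{neg}). Finally use (\ref{S1}). We have matched $v$ up to a negligible error, with coefficients at most $K^{Cm}$. A Neumann series removes the error, and uniqueness follows by counting.

For (d), follow the same procedure with values at $y$ in place of $\nu^y$ in the first two subtractions. By (\ref{S3}), the coefficients of the $\varphi_\theta$ are at most $c\varepsilon^{m+1}$. The remainder $v_2$ vanishes on $y+R_2Y_2$, and also at $y^\sharp$ by (\ref{lever}). By (\ref{flat}) in the variable $\xi$, we have $|v_2|_\tau\le c\eta$ within distance $2\tau$ of the cluster points other than $y^\sharp$. On $B(y^\sharp,R_2/\Lambda)$ we have $|v_2|_{R_2/\Lambda}\le c\varepsilon^{m+1}/\lambda$. Since $v_2(y^\sharp)=0$, it follows that on $B(y^\sharp,2\tau)$
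\[
|v_2|_\tau\le c\,\frac{\varepsilon^{m+1}}{\lambda}\cdot\frac{\tau\Lambda}{R_2}\le\frac12\,\varepsilon^m\alpha^{n/2-1}=\frac\delta2 .
\]
The coefficients in (\ref{S1}) are now at most $\alpha^C\eta$, and those bumps vanish near $Y^\sharp$. What remains on $Y$ is negligible by (\ref{neg}). By (c), it is removed using negligible coefficients. All coefficients used are at most $\alpha^C$. This proves (d).
\end{proof}

\subsection{One Stage of the Construction}

There is an integer $Q$, depending only on $n$, with the following property. For $\tau\le r_0$, any maximal $\tau$-separated subset of $\MM$ splits into $Q$ classes, each $10\tau$-separated. Put $B=L(Q+1)+2$.

A \emph{configuration at scale $r$} is a pair $(X,D)$, where $X$ is a $Kr$-separated set, $D\supseteq N_r(X)$, and each component of $N_{6r}(D)$ has diameter at most $K^Br$. Its \emph{norm} is
\[
\|v\|=\big[\,|v|_r/\mathcal W\,\big]_r,\qquad \mathcal W=1\text{ on }D,\quad \mathcal W=\eta\text{ off }D .
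\]
A function of norm $1$ is thus very small except near the nodes. Put $a=\alpha K^{2A+B+5}$.

\begin{proposition}\label{stage}
Let $(X,D)$ be a configuration at scale $r\le r_0$. Then there is a configuration $(X',D')$ at scale $r'=r/a$, with norm $\|\cdot\|'$, and a family of $\#X'$ bumps, as follows.
\begin{itemize}
\item[(a)] $X'$ contains the set $Y(x)$ of Lemma \ref{node} for each $x\in X$. The family contains the bumps of that lemma, and its other members vanish on $N_{r'}(Y(x))$. All widths lie between $r'$ and $r$. Each ball of radius $r$ contains at most $\alpha^C$ centres.
\item[(b)] Any function $v$ on $X'$ is matched by a unique combination $Iv$ of the bumps. Its coefficients have $\ell^2$ norm at most $K^{Cm}\|v\|_{\ell^2(X')}$.
\item[(c)] For every smooth $v$, $\ \|v-Iv\|'\le\frac14a^{-s}\|v\|$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\tau$ be as in Lemma \ref{node}, and put $\rho_q=K^{-Lq}\tau$. Then $r'=\rho_{Q+1}/K$. Apply Lemma \ref{node} at each $x\in X$. Let $X_0$ and $X^\sharp$ be the unions of the sets $Y(x)$ and $Y^\sharp(x)$.

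For $q=0,\dots,Q$, suppose that a $K\rho_q$-separated set $X_q$ has been defined. We apply Lemma \ref{patch} with $\rho=\rho_q$ to a family of cutoffs $\chi$. These will vanish on $N_{\rho_q/2}(X_q)$ and have disjoint sets $U$. Adding the resulting sets $Z$ to $X_q$ gives a $K\rho_{q+1}$-separated set $X_{q+1}$. The new bumps vanish on $N_{\rho_q/4}(X_q)$. The cutoffs are chosen as follows.
\begin{itemize}
\item For $q=0$, take one cutoff for each component $\Omega$ of $N_{6r}(D)$. It is supported in $\Omega\cap N_{5r}(D)$ and equals $1$ on $\Omega\cap N_{4r}(D)\setminus N_\tau(X_0)$. Take $\Gamma=N_\tau(X^\sharp)$ and $\omega=\eta^{1/2}$.
\item For $1\le q\le Q$, take one cutoff for each point $y$ in the $q$th class of a fixed maximal $\tau$-separated set. It is supported in $B(y,3\tau)$ and equals $1$ on $B(y,2\tau)\setminus N_{\rho_q}(X_q)$. Let $O_q$ be the union of these balls $B(y,2\tau)$. Take $\omega=\eta$ and $\Gamma=\Gamma_q$, where
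\[
F_1=\MM,\qquad \Gamma_q=(F_q\setminus O_q)\cup N_{\rho_q}(X_q),\qquad F_{q+1}=N_{\rho_q}(\Gamma_q).
\]
\end{itemize}
Put $X'=X_{Q+1}$ and $D'=\bigcup_{q=0}^{Q+1}N_{3\rho_q}(X_q)$.

Each $X_q$ is $K\rho_q$-separated. So downward induction on $q$ shows that the components of $\bigcup_{l\ge q}N_{4\rho_l}(X_l)$ have diameter at most $9\rho_q$. Hence $(X',D')$ is a configuration at scale $r'$, and (a) holds.

We also have $F_{Q+1}\subseteq D'$. Indeed, trace a point $y\in F_{Q+1}$ back through $\Gamma_Q,\Gamma_{Q-1},\dots$, moving less than $\rho_q$ at step $q$. If we ever land in $N_{\rho_q}(X_q)$, then $y\in N_{3\rho_q}(X_q)$. Otherwise $y$ is within $2\rho_1<\tau$ of the complement of every $O_q$. This is impossible, since $y$ is within $\tau$ of a point of the maximal set.

To interpolate $v$, first subtract the interpolants of Lemma \ref{node}, leaving $v_0$. At step $q$ subtract the interpolants of $v_q$ from Lemma \ref{patch}, leaving $v_{q+1}$. Then $v_q$ vanishes on $X_q$. Each of these $Q+2$ operations acts separately on disjoint pieces, and each piece meets at most $\alpha^C$ points of $X'$. So (b) follows from the two lemmas, with uniqueness by counting.

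For (c), let $\Omega$ be a component of $N_{6r}(D)$, and put $h_\Omega=\sup_\Omega|v|_r/\mathcal W$. Every point of $\Omega$ is within $6r$ of the centre of a ball of radius $6r$ contained in $\Omega$. So (\ref{samp}) gives
\[
r^n\sum_\Omega h_\Omega^2\le c\|v\|^2 .
\]
Now $v_0=v$ off $D$. By Lemma \ref{node}(d), $|v_0|_\tau\le\alpha^Ch_\Omega$ on $\Omega$. By the same lemma and the choice of $\chi$ at step $0$, on $\Omega$ we have
\[
|(1-\chi)v_0|_\tau\le c\delta h_\Omega\ \text{ on }N_\tau(X^\sharp),\qquad
|(1-\chi)v_0|_\tau\le\alpha^C\eta h_\Omega\ \text{ elsewhere}.
\]
The set $\Omega$ contains at most $K^C$ points of $X^\sharp$. So at most $K^C$ points of its set $Z$ lie in $N_\tau(X^\sharp)$. The parenthesis in Lemma \ref{patch}(b) is therefore at most $(K^C\delta+\alpha^C\eta^{1/2})h_\Omega\le K^C\delta h_\Omega$. Hence
\[
|v_1|_{\rho_1}\le K^C\delta h_\Omega\big({\bf 1}_{N_{2\tau}(X^\sharp)}+\eta^{1/2}\big)\quad\text{on }\Omega .
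\]
Outside $N_{6r}(D)$ we have $v_1=v$ and $\mathcal W=\eta$. Summing over $\Omega$, and using $\eta r^n\le\tau^n$, we obtain
\begin{equation}\label{first}
\big[\,|v_1|_{\rho_1}\big]_\tau\le K^C\delta\,(\tau/r)^{n/2}\|v\|\le K^C\alpha^{-s-1+\kappa}\|v\| .
\end{equation}

At the later steps each set $Z$ has at most $K^C$ points. We claim that
\[
|v_q|_{\rho_q}(y)\le K^C\big({\bf 1}_{F_q}(y)+\eta\big)\sup_{B(y,8q\tau)}|v_1|_{\rho_1},\qquad 1\le q\le Q+1 .
\]
This is clear for $q=1$. Suppose it holds for $q$. Then $(1-\sum\chi)v_q$ obeys the same bound with $\Gamma_q$ in place of $F_q$, where the sum runs over the cutoffs of step $q$. Since ${\bf 1}_{\Gamma_q}+\eta\le2E\le2({\bf 1}_{F_{q+1}}+\eta)$, Lemma \ref{patch}(b) gives the claim for $q+1$.

As $F_{Q+1}\subseteq D'$, the claim and (\ref{first}) yield
\[
\|v-Iv\|'\le K^C\big[\,|v_1|_{\rho_1}\big]_\tau\le K^C\alpha^{-s-1+\kappa}\|v\| .
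\]
This is at most $\frac14a^{-s}\|v\|$, because $a\le\alpha K^{3A}$ and $\kappa\le\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{heat}}

Start from the empty configuration at scale $r_0$, and apply Proposition \ref{stage} repeatedly. We obtain configurations at the scales $r_j=a^{-j}r_0$. From now on $X_j$ denotes the node set at scale $r_j$, so that $X_0=\emptyset$, and $\|\cdot\|_{(j)}$ denotes the corresponding norm. Let $W_j$ be the span of the bumps used in passing from $X_j$ to $X_{j+1}$.

We give $H^s$ the equivalent norm $\|u\|_*=\|(r_0^{-2}+\Delta)^{s/2}u\|_2$. Write $u=\sum_{i\ge0}u_i$, where $u_i$ is the part of $u$ on which $r_{i-1}^{-1}<\sqrt\Delta\le r_i^{-1}$; for $i=0$ there is no lower limit. Elliptic estimates and Sobolev's inequality on balls of radius $2r_i$ give
\begin{equation}\label{LP}
\big[\,|u_i|_{r_i}\big]_{r_i}\le c\|u_i\|_2,\qquad \sum_ir_i^{-2s}\|u_i\|_2^2\le a^{2s}\|u\|_*^2 .
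\end{equation}

\medskip\noindent\emph{The functionals.}
For $x\in X_j$, let $b^j_x=\sum_yb^j_{x,y}\delta_y$ be the functional of Lemma \ref{node}; its points lie in $X_{j+1}$. Replace each $\delta_y$ by $b^{j+1}_y$, and continue indefinitely. By Lemma \ref{node}(a) and Taylor's theorem,
\[
|b^i_y(v)-v(y)|\le\alpha^C(K^{-A}r_i)^m\|v\|_{C^m(B(y,2K^{-A}r_i))}.
\]
Each replacement multiplies the total variation by at most $\alpha^C$, which is less than $a^m/2$. So the process converges on smooth functions. The limit $\ell^j_x$ is supported in $B(x,2K^{-A}r_j)$ and satisfies
\begin{equation}\label{ell}
\ell^j_x=\sum_yb^j_{x,y}\,\ell^{j+1}_y,\qquad
|\ell^j_x(v)-v(x)|\le K^{(1-A)m}\sup_{B(x,r_j)}|v|_{r_j}.
\end{equation}
Write $\ell^j(v)$ for the vector $(\ell^j_x(v))_{x\in X_j}$, and $|\ell^j(v)|$ for its $\ell^2$ norm.

The sets $Y(x)$, $x\in X_j$, are disjoint. Hence $|\ell^j(v)|\le\beta|\ell^{j+1}(v)|$, with $\beta=K\alpha^{s-n/2-\kappa}$. Note that $\beta a^{n/2}\le a^{s-\kappa/2}$. By (\ref{samp}), (\ref{LP}) and (\ref{ell}) we also have $|\ell^i(u_i)|\le cr_i^{-n/2}\|u_i\|_2$. Therefore
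\begin{equation}\label{up}
r_j^{n/2}|\ell^j(u_i)|\le c\,a^{(s-\kappa/2)(i-j)}\|u_i\|_2,\qquad i\ge j .
\end{equation}
In particular, each $\ell^j_x$ extends continuously to $H^s$.

By (\ref{ell}), the map $\ell^{j+1}$ on $W_j$ differs negligibly from restriction to $X_{j+1}$. So, by Proposition \ref{stage}(b), it is a bijection of $W_j$ onto $\RR^{X_{j+1}}$. For $v\in H^s$, let $\Pi_jv$ be the element of $W_j$ with $\ell^{j+1}(v-\Pi_jv)=0$. If ${\rm coef}(g)$ denotes the $\ell^2$ norm of the coefficients of $g\in W_j$, then
\begin{equation}\label{crude}
{\rm coef}(\Pi_jv)\le K^{Cm}|\ell^{j+1}(v)|,\qquad \|g\|_{(j+1)}\le K^{Cm}r_j^{n/2}\,{\rm coef}(g).
\end{equation}
For smooth $v$ we have $\Pi_jv=Iv+\Pi_j(v-Iv)$, and $v-Iv$ vanishes on $X_{j+1}$. By (\ref{samp}), (\ref{ell}) and (\ref{crude}), the norm of the last term is a negligible multiple of $\|v-Iv\|_{(j+1)}$. Hence
\begin{equation}\label{contr}
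\|v-\Pi_jv\|_{(j+1)}\le\tfrac12a^{-s}\|v\|_{(j)} .
\end{equation}

\medskip\noindent\emph{A basis of bumps.}
Put $W_j^0=\{g\in W_j:\ell^j(g)=0\}$. The bumps coming from Lemma \ref{patch} lie in $W_j^0$, by Proposition \ref{stage}(a) and the first formula in (\ref{ell}). A bump coming from Lemma \ref{node} at $x$ is annihilated by $\ell^j_{x'}$ for $x'\ne x$. By Lemma \ref{node}(b) and (\ref{ell}), if it is not the spare bump, it can be brought into $W_j^0$ by subtracting a negligible multiple of the spare one. Make these corrections and discard the spare bumps. This gives a basis $\mathcal B_j$ of $W_j^0$.

We need one estimate for sums over all scales. Let $s_1=\lfloor s\rfloor+1$. Suppose that to each $\gamma\in\mathcal B_j$, of centre $z$, is attached a function $h_\gamma$ with
\[
r_{j+1}^l|\nabla^lh_\gamma(y)|\le\epsilon\,(1+d(y,z)/r_j)^{-n-1},\qquad 0\le l\le s_1 .
\]
Then
\begin{equation}\label{synth}
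\Big\|\sum_j\sum_{\gamma\in\mathcal B_j}c_\gamma r_j^{s-n/2}h_\gamma\Big\|_*\le\alpha^C\epsilon\,\|(c_\gamma)\|_{\ell^2}.
\end{equation}
To see this, let $f_j$ be the inner sum and $c^{(j)}$ its coefficient vector. By Cauchy--Schwarz and Proposition \ref{stage}(a),
\[
\|f_j\|_2+r_j^{s_1}\|(r_0^{-2}+\Delta)^{s_1/2}f_j\|_2\le\alpha^C\epsilon\,r_j^s\|c^{(j)}\|_{\ell^2}.
\]
So the part of $f_j$ on which $(r_0^{-2}+\Delta)^{1/2}$ lies in $[2^l,2^{l+1})$ has $*$-norm at most $\alpha^C\epsilon\|c^{(j)}\|_{\ell^2}\min((2^lr_j)^s,(2^lr_j)^{s-s_1})$. Schur's test gives (\ref{synth}).

In particular, $T_0(c_\gamma)=\sum_j\sum_{\gamma\in\mathcal B_j}c_\gamma r_j^{s-n/2}\gamma$ defines a bounded operator from $\ell^2$ to $H^s$.

\emph{$T_0$ is injective.} Suppose $\sum g_j=0$ in $H^s$, with $g_j\in W^0_j$. By (\ref{ell}), $\ell^{j+1}$ annihilates $W_i^0$ for all $i>j$. Apply the continuous maps $\ell^1,\ell^2,\dots$ in turn. Since $\ell^{j+1}$ is injective on $W_j$, we get $g_0=0$, then $g_1=0$, and so on.

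\emph{$T_0$ is surjective.} Given $u\in H^s$, define successively $g_j=\Pi_j(u-g_0-\dots-g_{j-1})$. The function in parentheses is annihilated by $\ell^j$. By (\ref{ell}) so is $g_j$, that is, $g_j\in W_j^0$. Put
\[
u^{>j}=\sum_{i>j}u_i,\qquad w_j=\sum_{i\le j}u_i-\sum_{i<j}g_i,\qquad
\sigma_j=\sum_{i>j}a^{(s-\kappa/2)(i-j)}\|u_i\|_2 .
\]
Then $g_j=\Pi_jw_j+\Pi_ju^{>j}$ and $w_{j+1}=(w_j-\Pi_jw_j)+u_{j+1}-\Pi_ju^{>j}$. From (\ref{LP})--(\ref{contr}) we obtain
\begin{gather*}
\|w_{j+1}\|_{(j+1)}\le\tfrac12a^{-s}\|w_j\|_{(j)}+K^{Cm}\sigma_j,\qquad \|w_0\|_{(0)}\le K^{Cm}\|u_0\|_2,\\
r_j^{n/2}\,{\rm coef}(g_j)\le K^{Cm}\big(\|w_j\|_{(j)}+\sigma_j\big).
\end{gather*}
By (\ref{LP}) and Young's inequality, the sequence $(r_j^{-s}\sigma_j)$ has $\ell^2$ norm at most $K^{Cm}\|u\|_*$. The same bound then holds for $(r_j^{-s}\|w_j\|_{(j)})$, and hence for $(r_j^{n/2-s}{\rm coef}(g_j))$. Finally, $u-\sum_{i<j}g_i=w_j+u^{>j}$ tends to $0$ in $L^2$. Thus $T_0$ is an isomorphism, and
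\begin{equation}\label{inv}
\|T_0^{-1}\|\le K^{Cm},\qquad\text{uniformly for small $r_0$.}
\end{equation}

\medskip\noindent\emph{From bumps to heat kernels.}
Define $T$ like $T_0$, but replace each $\gamma\in\mathcal B_j$ by the heat kernel $g_{z,t}$ with the same centre and width. Each difference $h_\gamma=g_{z,t}-\gamma$ has three sources:
\begin{itemize}
\item the multiple of the spare bump, which is negligible;
\item the cutoff $\vartheta$, which contributes $O(e^{-K})$;
\item the difference between the heat kernel and the Euclidean Gaussian.
\end{itemize}
The third is controlled by the short-time expansion \cite[Theorem 2.30]{BGV}. That expansion is uniform on $\MM$ and may be differentiated. Its terms are smooth multiples of powers of $t^2$ times $e^{-d(y,z)^2/4t^2}$, with leading coefficient $1$ on the diagonal, and its remainder vanishes to any prescribed order in $t$. Our charts are centred within $K^Br_0$ of $z$. So (\ref{synth}) applies with
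\[
\epsilon=K^{(C-A)m}+o(1)\qquad\text{as }r_0\to0 .
\]
The constants $C$ here and in (\ref{inv}) do not depend on $A$. Thus $\|T-T_0\|\,\|T_0^{-1}\|<1$, and $T$ is an isomorphism. Replacing $r_j^{s-n/2}$ by $t^{s-n/2}$ multiplies the basis elements by factors bounded above and below. This proves Theorem \ref{heat}. \qed

\medskip
By Proposition \ref{stage}(a), the number of points $(x_i,t_i)$ in a box $B(x,t)\times[t,2t]$ is bounded independently of $x$ and $t$.

\section{Mexican Needlets and Mexican Hats}

\begin{proof}[Proof of Theorem \ref{needlets}]
Take $s=2p$ in Theorem \ref{heat}, and let $(e_i)$ be the resulting basis. Write $1=\sum c_ie_i$, and choose $i_0$ with $c_{i_0}\neq0$. Replacing $e_{i_0}$ by $1$ gives another Riesz basis of $H^{2p}$. Now $\Delta^p$ maps $H^{2p}$ onto $L^2_0$, and its kernel consists of the constants. Hence the functions
\[
\Delta^pe_i=(4\pi)^{n/2}\phi_{x_i,t_i},\qquad i\ne i_0,
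\]
are a Riesz basis of $L^2_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hat}]
Put $\psi_{x,t}=t^{-n/2}\psi((\cdot-x)/t)$. On a flat torus, $\phi_{x,t}$ is the periodization of $\psi_{x,t}$. Apply Theorem \ref{needlets} to $\RR^n/\ZZ^n$ and dilate by $R\ge1$. We get a set $\Lambda_R\subseteq[-R/2,R/2)^n\times(0,\infty)$ whose periodized wavelets are a Riesz basis for the functions of mean zero on $\RR^n/R\ZZ^n$. The Riesz bounds, and the bound on the number of points in a box, do not depend on $R$. So along a sequence $R\to\infty$, the sets $\Lambda_R$ converge locally in $\RR^n\times(0,\infty)$ to a locally finite family $\Lambda$.

Since $\psi$ is a Schwartz function, the Riesz inequalities for finite sums pass to the limit. It remains to prove completeness. Let $\hat F\in C_c^\infty(\RR^n\setminus\{0\})$. For every $N$,
\[
|\langle F,\psi_{x,t}\rangle|\le C_{F,N}\,t^{n/2}\min(t^{2p},t^{-N})(1+|x|)^{-N}.
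\]
For $N>n$ the same bound holds, up to a constant, for the inner product on the torus of the two periodizations, when $x\in[-R/2,R/2)^n$. For large $N$ the squares of these bounds are summable over $\Lambda_R$, with tails which are small uniformly in $R$. The periodization of $F$ has mean zero, and its norm tends to $\|F\|_2$. So the lower frame inequality for $F$ passes to the limit. Such $F$ are dense in $L^2(\RR^n)$, and the corollary follows.
\end{proof}

We close by comparing these bases with the frames of \cite{GM}. On $S^2$ both consist of multiples of the zonal functions
\[
\mathcal K_t(x,y)=\frac1{4\pi}\sum_{l\ge1}(2l+1)f\big(t^2l(l+1)\big)P_l(x\cdot y).
\]
Both therefore have the Gaussian localization which makes Mexican needlets useful near a region of missing data. The frames are nearly tight, and any fine enough net will do, but their coefficients satisfy infinitely many linear relations. The coefficients with respect to our bases satisfy none.

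On the other hand, ours is an existence theorem. The points and scales must be chosen with care, and the ratio of Riesz bounds given by the proof is enormous. We do not know how small this ratio can be made. Nor does the method apply to the band-limited needlets of \cite{NPW}, since it requires narrow kernels to approximate wide ones. Whether those needlets can form a Riesz basis is left open.

\end{document}
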